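\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\hL}{hL}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Gs}{Gs}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rest}{{\restriction}}
\newcommand{\res}[1]{{\restriction}_{#1}}

\begin{document}

\title{Hereditary density, spread and the continuum function}
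\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35, 03E02; Secondary 54A25, 54A35}
\keywords{forcing, half-graph partition relations, superstick, spread, hereditary density, hereditary Lindel\"of number}

\begin{abstract}
Starting from GCH, we realize any Easton function in a cofinality preserving extension where every regular space $X$ has $\hd(X),\hL(X)\le s(X)^{++}$, and where the optimal bound $s(X)^+$ holds whenever $2^{<s(X)}\le s(X)^+$. So the bound is $\aleph_1$ for countable spread, with any value of the continuum. It is $s(X)^+$ for all regular spaces in a model where GCH fails at every regular cardinal. The bounds come from half-graph partition relations. We also show that the forcing previously used for the bound $s(X)^{+3}$ adds counterexamples to that bound.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

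\noindent\S0 \quad Introduction.

\smallskip
\noindent\S1 \quad A criterion for half-graph relations.
\begin{quote}
[A guessing principle on $\kappa^+$ gives half-graphs in colourings of $\kappa^{++}$. We isolate a property of forcing notions that preserves cofinalities and yields the principle.]
\end{quote}

\noindent\S2 \quad The forcing.
\begin{quote}
[A condition guesses the generic sets and makes promises about how much may be revised. We verify the criterion at every regular cardinal.]
\end{quote}

\noindent\S3 \quad Simultaneous partition relations and general topology.
\begin{quote}
[We compute the continuum function, obtain half-graphs of full length, and prove the main theorem. We then examine the model of \cite{Sh918}.]
\end{quote}

\section{Introduction}

For a regular space $X$, the hereditary density $\hd(X)$ and the hereditary Lindel\"of number $\hL(X)$ lie between the spread $s(X)$ and $2^{s(X)}$; see \cite{Ju}. So GCH bounds both by $s(X)^+$. This bound cannot be lowered, since Moore's L-space \cite{Mo} has spread $\aleph_0$ and hereditary density $\aleph_1$. Without GCH the gap can be wide. Juh\'asz and Shelah \cite{JS} force hereditarily Lindel\"of regular spaces of large density, and ask whether ZFC gives one of density $\lambda$ whenever $\aleph_1<\lambda\le 2^{\aleph_0}$. We study the following general form of their question.

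\begin{problem}
If GCH fails badly, how close to $s(X)$ can $\hd(X)$ and $\hL(X)$ stay, for all regular spaces $X$ at once?
\end{problem}

Upper bounds come from the following partition relation.

\begin{definition}
$\chi\to(\chi,(\xi;\xi)_\kappa)^2$ means that every $c:[\chi]^2\to1+\kappa$ has either a $0$-homogeneous set of size $\chi$, or a colour $\varepsilon\ne0$ and ordinals $\alpha_i,\beta_i$ $(i<\xi)$ such that:
\begin{enumerate}
\item[(a)] $\alpha_i<\beta_i<\alpha_j$ for $i<j$;
\item[(b)] $c\{\alpha_i,\beta_j\}=\varepsilon$ for $i\le j$.
\end{enumerate}
\end{definition}

Shelah \cite[1.1]{Sh276} forced $\kappa^{++}\to(\kappa^{++},(\kappa;\kappa)_\kappa)^2$ for one regular $\kappa>\aleph_0$ below a large continuum. For $\kappa=\aleph_1$ this gives $\hd(X),\hL(X)\le\aleph_2$ for regular spaces of countable spread. The main theorem of \cite[3.10]{Sh918} uses a version of that forcing for many cardinals, going back to \cite{ShSt}. It asserts that, consistently, every $2^\kappa$ is the successor of a singular cardinal and $\hd(X),\hL(X)\le s(X)^{+3}$ for all regular $X$, with $s(X)^{+2}$ in most cases. In \cite[3.11(5)]{Sh918} it is asked whether $\aleph_2$ can be lowered to $\aleph_1$, and likewise for other cardinals.

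Our main result, Theorem \ref{main}, allows any Easton function. It gives $s(X)^{++}$ for every regular space, and $s(X)^+$ whenever $2^{<s(X)}\le s(X)^+$. This answers the question for countable spread with any continuum. It also answers it for all cardinals at once in a model where $2^\lambda=\lambda^{++}$ for every regular $\lambda$.

We cannot build on the forcing of \cite{Sh918}. Claim \ref{old} shows that the model constructed there contains a regular space of countable spread and density $\aleph_4$. So Theorem \ref{main} also supplies a proof of the bound $s(X)^{+3}$ stated there.

The difficulty is that in the earlier forcing an extension may change only finitely many of the reals already mentioned, however many those are. This splits off a large Cohen factor. In our forcing each restriction is attached to a set chosen by the condition, and different sets are restricted separately. The other new feature is that a condition contains a provisional guess at the whole of each generic set. This is what lengthens the half-graphs to $\kappa^+$. The division into pure and apure extensions comes from \cite{Sh276,ShSt,Sh918}; see also \cite{FSS}.

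The bound $s(X)^+$ is obtained through the superstick principle of Primavesi \cite{Pr}. Its consistency at $\aleph_1$ with $\neg$CH is due to Chen \cite{Ch}; see also Garti and Shelah \cite{GS}. With our Claim \ref{graph}, their results would give the case of countable spread by itself. We do not use them.

Dow and Juh\'asz \cite{DJ} used a weakly compact cardinal to get $|X|\le2^{\aleph_0}$ for all Hausdorff spaces of countable spread, together with $o(X)\le2^{\aleph_0}$ for the regular ones. Here $o(X)$ is the number of open sets. They ask whether large cardinals are needed, and whether $|X|\le 2^{s(X)}$ and $w(X)\le2^{\hL(X)}$ can hold for all regular spaces. Conclusion \ref{cases} gives their two bounds with $2^{\aleph_0}=\aleph_2$ and no large cardinals. It also gives the last two inequalities for all regular spaces whose spread is a regular cardinal.

We fall short of the ideal statement, which is the bound $s(X)^+$ for all regular spaces with an arbitrary continuum function; see Problem \ref{open}. We also do not obtain the partition relation of \cite[3.10$(\iota)$]{Sh918} at all singular cardinals, or its bound on the weight of non-regular spaces.

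Regular spaces are Hausdorff, and cardinal functions take infinite values. In forcing, $p\le q$ means that $q$ is stronger.

\section{A criterion for half-graph relations}

\begin{definition}
Let $\theta=\kappa^+$.

1) For $\xi\le\theta$, $\Gs(\theta,\xi)$ says that there is $\cF\subseteq[\theta]^{<\theta}$ of size $\le\theta$ with the following property. For every unbounded $X\subseteq\theta$ and $H:\cF\to\theta$ there are an increasing sequence $\langle\alpha_i:i<\xi\rangle$ and sets $a_i\in\cF$ such that
\[
\{\alpha_j:j\le i\}\subseteq a_i\subseteq X\quad\text{and}\quad H(a_j)<\alpha_i\ \text{ for }j<i.
\]

2) \emph{Superstick} at $\theta$ says that there is $\cF\subseteq[\theta]^{<\theta}$ of size $\le\theta$ such that every unbounded $X\subseteq\theta$ has an unbounded subset $A$ with $A\cap\beta\in\cF$ for all $\beta<\theta$.
\end{definition}

\begin{observation}\label{stick}
$2^\kappa=\theta$ implies superstick at $\theta$, which implies $\Gs(\theta,\theta)$.
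\end{observation}

\begin{proof}
For the first implication take $\cF=[\theta]^{<\theta}$. For the second choose each $\alpha_i\in A$ large enough and let $a_i=A\cap(\alpha_i+1)$.
\end{proof}

The next proof is a variant of the elementary submodel proof of the Erd\H os--Rado theorem.

\begin{claim}\label{graph}
If $\theta=\kappa^+$ and $\Gs(\theta,\xi)$ holds, then $\theta^+\to(\theta^+,(\xi;\xi)_\kappa)^2$.
\end{claim}

\begin{proof}
Let $\cF$ be a witness and $c:[\theta^+]^2\to1+\kappa$. Consider unions $N$ of increasing continuous chains $\langle N_j:j<\theta\rangle$ of elementary submodels of a large $(H(\chi),\in,<^*)$, where $|N_j|=\theta$, $(\theta+1)\cup\{c,\cF\}\subseteq N_0$ and $\langle N_i:i\le j\rangle\in N_{j+1}$. The ordinals $\delta=N\cap\theta^+$ have cofinality $\theta$ and form a stationary set.

If $\{\alpha<\delta:c\{\alpha,\delta\}\neq0\}$ is bounded in $\delta$ for each such $\delta$, Fodor's lemma gives a $0$-homogeneous set of size $\theta^+$. Otherwise fix $N$, $\delta$ and $\varepsilon\ne0$ such that $Y=\{\alpha<\delta:c\{\alpha,\delta\}=\varepsilon\}$ is unbounded in $\delta$.

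Combine the $<^*$-first enumerations of the sets $N_j\cap\theta^+$ by G\"odel pairing. This gives $e$ from $\theta$ onto $\delta$ with $e\rest\gamma\in N$ for all $\gamma<\theta$. Choose an unbounded $X\subseteq\theta$ such that $e\rest X$ is increasing and $e[X]$ is a cofinal subset of $Y$.

If $a\in\cF$ and $a\subseteq X$, then $e[a]\in N$. By elementarity there is $\beta(a)<\delta$ above $e[a]$ with $c\{\alpha,\beta(a)\}=\varepsilon$ for all $\alpha\in e[a]$. Choose $H(a)\in X$ with $e(H(a))>\beta(a)$, and let $H$ be $0$ elsewhere. If $\alpha_i,a_i$ are as in $\Gs(\theta,\xi)$, then the pairs $e(\alpha_i),\beta(a_i)$ are as required.
\end{proof}

From now on the ground model $V$ satisfies GCH and has a definable well-ordering. Forcing notions may be definable classes.

\begin{definition}\label{system}
Let $\nu$ be regular. A \emph{$\nu$-system} for $\bbP$ is a quasi-ordered class of \emph{states}. Each state $t$ comes with a condition $p_t$, a set $L(t)$ of at most $\nu$ \emph{labels}, and conditions $t[s]\ge p_t$ for $s\in L(t)$. We require:
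\begin{enumerate}
\item[(a)] Every condition is below some $p_t$.
\item[(b)] If $t\le t'$, then $p_t\le p_{t'}$, $L(t)\subseteq L(t')$, and $t[s]\le t'[s]$ for $s\in L(t)$.
\item[(c)] If $p_t\le r$, there are $t'\ge t$ and $s'\in L(t)$ with $r\le t'[s']$. If moreover $t[s]\le r$ for a given $s\in L(t)$, they can be chosen so that $t''[s]\le t''[s']$ for all $t''\ge t'$.
\item[(d)] Every increasing sequence $\langle t_i:i<\gamma\rangle$ with $\gamma<\nu^+$ has an upper bound $t$. If $\cf(\gamma)=\nu$, we can have $L(t)=\bigcup_iL(t_i)$.
\end{enumerate}
\end{definition}

A finite product of forcing notions with $\nu$-systems has a $\nu$-system, defined coordinatewise. A $(\le\nu)$-closed forcing has one with a single label.

\begin{claim}\label{fusion}
Given a $\nu$-system, a state $t$ and a definable sequence of dense open classes $D_\alpha$ $(\alpha<\nu)$, there is $t^*\ge t$ such that each set $\{t^*[s]:s\in L(t^*)\}\cap D_\alpha$ is predense above $p_{t^*}$.
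\end{claim}

\begin{proof}
Build an increasing sequence $\langle t_i:i<\nu\rangle$ starting at $t$. Arrange that each pair $(s,\alpha)\in L(t_j)\times\nu$, for each $j<\nu$, is treated at some stage $i\ge j$. To treat it, extend $t_i[s]$ into $D_\alpha$ and use (c). This gives $t_{i+1}$ and a label $s'$ such that $t_{i+1}[s']\in D_\alpha$ and $t''[s]\le t''[s']$ for all $t''\ge t_{i+1}$. Let $t^*$ be an upper bound with $L(t^*)=\bigcup_iL(t_i)$.

Given $r\ge p_{t^*}$ and $\alpha<\nu$, take $t'\ge t^*$ and $s\in L(t^*)$ with $r\le t'[s]$. The pair $(s,\alpha)$ was treated, producing some $s'$. Then $t'[s']$ extends both $r$ and $t^*[s']$, and $t^*[s']\in D_\alpha$.
\end{proof}

\begin{claim}\label{criterion}
Assume that $\bbP$ has a $\nu$-system for every regular $\nu$. Then:
\begin{enumerate}
\item The forcing theorem holds for $\bbP$, and $(V[G],V,G)$ satisfies the axioms of ZFC other than Power Set.
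\item For regular $\nu$, every set of at most $\nu$ ordinals in $V[G]$ is covered by a set of size $\le\nu$ in $V$. So cofinalities are preserved.
\item In $V[G]$, $\Gs(\nu^+,\xi)$ holds for all regular $\nu$ and all $\xi<\nu^+$.
\end{enumerate}
\end{claim}

\begin{proof}
By Claim \ref{fusion}, $\bbP$ is pretame: for any set-indexed sequence of dense classes, densely many conditions have sets predense above them inside all these classes. Pretameness implies (1); see \cite[Chapter 2]{Fr}. Part (2) also follows from Claim \ref{fusion}.

For (3) let $\theta=\nu^+$ and $\cF=([\theta]^{<\theta})^V$. Suppose $p$ forces that $\dot X\subseteq\theta$ is unbounded and $\dot H:\cF\to\theta$. We choose an increasing sequence of states $\langle t_i:i<\theta\rangle$ with $p\le p_{t_0}$, using (d) at limits. We also choose $\alpha_i,\eta_i<\theta$ and $s_i\in L(t_i)$, as follows.

Given $t_i$, find $\alpha_i$ above all earlier $\alpha_j$ and $\eta_j$, and $r\ge p_{t_i}$ forcing $\alpha_i\in\dot X$. By (c), take $t'\ge t_i$ and $s_i\in L(t_i)$ with $r\le t'[s_i]$. Put
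\[
a_i=\{\alpha_j:j\le i,\ s_j=s_i\}.
\]
By Claim \ref{fusion}, choose $t_{i+1}\ge t'$ and $\eta_i$ such that $p_{t_{i+1}}\Vdash\dot H(a_i)\le\eta_i$.

If $\cf(i)=\nu$, then $s_i\in L(t_j)$ for some $j<i$. By Fodor's lemma, one label $s$ equals $s_i$ for unboundedly many $i$. Let $\gamma<\theta$ lie above the first $\xi+1$ such indices. Then $t_\gamma[s]$ extends $p$ and forces that the corresponding $\alpha_i,a_i$ are as required.
\end{proof}

\section{The forcing}

\begin{hypothesis}
$F$ is a definable Easton function. That is, it maps regular cardinals to cardinals, is nondecreasing, and has $\cf(F(\lambda))>\lambda$. Let
\[
\Omega=\{(\lambda,\alpha):\lambda\text{ regular},\ \alpha<F(\lambda)\},
\]
and write $\lambda_x=\lambda$ for $x=(\lambda,\alpha)$. We divide $\Omega$ into $\Omega_{<\nu}$, $\Omega_\nu$, $\Omega_{>\nu}$ according to $\lambda_x$. In this section $\lambda,\nu,\tau$ are infinite regular cardinals.
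\end{hypothesis}

\begin{definition}
1) A \emph{frame} is a function $\pi$ on a subset of $\Omega$ such that each $\pi(x)$ is a regular cardinal $\ge\lambda_x$, and $|\{x:\pi(x)<\tau\}|<\tau$ for all $\tau$. We identify $\pi$ with its graph.

2) A set $E\subseteq\dom\pi$ is \emph{$\pi$-small} if $|\{x\in E:\pi(x)=\tau\}|<\tau$ for all $\tau$.

3) A set $\cG$ of frames \emph{generates} the ideal of all frames covered by finitely many members of $\cG$. An ideal is \emph{local} if it is generated by some $\cG$ such that $|\{\pi\in\cG:\pi(x)<\tau\}|<\tau$ for all $x$ and $\tau$.
\end{definition}

\begin{definition}
1) A condition in $\bbP$ is a triple $p=(f,h,\cI)$. Here $f_x\in{}^{\lambda_x}2$ and $h_x<\lambda_x$ for $x\in\Omega$, both are zero for all but a set of $x$, and $\cI$ is a local ideal. The members of $\cI$ are the \emph{frames of $p$}.

2) A pair $(p,q)$ \emph{obeys} a frame $\pi$ when the following hold.
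\begin{enumerate}
\item[(O1)] There is a $\pi$-small $E$ with this property. Let $A=\{x\in\dom\pi\setminus E:\pi(x)>\lambda_x\}$. Then $f^p_x=f^q_x$ and $h^p_x=h^q_x$ for $x\in A$, and $\cI^p,\cI^q$ contain the same subsets of $\{(x,\sigma):x\in A,\ \sigma<\pi(x)\}$.
\item[(O2)] For every $\lambda$ and $\iota<\lambda$, fewer than $\lambda$ points $x$ with $\pi(x)=\lambda_x=\lambda$ have $f^p_x(\iota)\ne f^q_x(\iota)$.
\item[(O3)] For every $\lambda$ there is $k<\lambda$ such that $h^q_x\le\max(h^p_x,k)$ whenever $\lambda_x=\lambda$ and $\pi(x)=\lambda^+$.
\end{enumerate}

3) $p\le q$ iff $h^p_x\le h^q_x$ and $f^p_x\rest h^p_x\subseteq f^q_x$ for all $x$, $\cI^p\subseteq\cI^q$, and $(p,q)$ obeys every frame of $p$.

4) For $W\subseteq\Omega$, $\bbP_W$ consists of the conditions that are zero off $W$ and whose frames have domains inside $W$. We write $\bbP_{<\nu},\bbP_\nu,\bbP_{>\nu}$ for the obvious cases.
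\end{definition}

So $f_x\rest h_x$ is final and the rest of $f_x$ is a guess. A frame is a promise that little of the information below it will be revised.

Two ideals that agree inside each of finitely many sets agree inside their union. Hence obeying passes to subframes and to finite unions of frames, and we may verify it after cutting a frame into finitely many parts. The relation $\le$ is transitive, by taking unions of the exceptional sets.

\begin{observation}\label{basic}
\begin{enumerate}
\item $\bbP\cong\bbP_W\times\bbP_{\Omega\setminus W}$.
\item For any frame $\rho$, the condition $p+\rho$, obtained by adding $\rho$ to the generators of $\cI^p$, extends $p$.
\item Let $a\subseteq\Omega_\lambda$, $|a|\le\lambda$ and $k<\lambda$. Replacing $h_x$ by $\max(h_x,k)$ on $a$ gives an extension. So does changing fewer than $\lambda$ values $f_x(\iota)$ with $x\in a$ and $\iota\ge h_x$.
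\item $\bbP_{>\nu}$ is $(\le\nu)$-closed.
\item If $p\in\bbP_W$ for a set $W$, there is a partition of $W$ into sets of size $\le\nu$ such that every frame of $p$ with values $\le\nu$ has its domain covered by finitely many of them.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), cut frames into two parts. For (2) and a frame $\pi$ of $p$, use $E=\{x:\rho(x)<\pi(x)\}$. This is $\pi$-small because $\rho$ is a frame. For (3) use $E=\{x\in a:\pi(x)>\lambda\}$.

For (4), take the supremum of the $h_x$ and the union of the ideals. Let $f_x(\iota)$ be the eventual value if there is one, and $0$ otherwise. All cardinals in the definitions now exceed $\nu$. So a union of $\nu$ generating sets, or of $\nu$ exceptional sets, is again of the required kind, and $\nu$ bounds in (O3) have a common bound.

For (5), let $\cG$ witness locality. The sets $\{x:\pi(x)\le\nu\}$ for $\pi\in\cG$ have size $\le\nu$, and each point lies in at most $\nu$ of them. Take the connected components of this family, together with the remaining singletons.
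\end{proof}

\begin{definition}
Let $E\subseteq\Omega_{<\nu}$.

1) A \emph{$\nu$-piece on $E$} is a member of $\bbP_E$ whose frames take values $<\nu$; we regard $E$ as part of the piece. The piece $p\res\nu E$ keeps $f^p_x,h^p_x$ for $x\in E$ and the frames of $p$ contained in $E\times\nu$.

2) If $z$ is a $\nu$-piece on $E$, then $p[z]$ is $p$ with $p\res\nu E$ replaced by $z$. Its ideal is generated by the frames of $z$ and the frames of $p$ disjoint from $E\times\nu$.

3) If $|E|\le\nu$, then $z\le_\nu z'$ means that $z\le z'$ and $(z,z')$ obeys $E\times\{\nu\}$.
\end{definition}

\begin{claim}\label{patch}
Let $E\subseteq\Omega_{<\nu}$, $|E|\le\nu$ and $p\le q$.
\begin{enumerate}
\item If $z\le_\nu z'$ are $\nu$-pieces on $E$, then $p[z]\le q[z']$.
\item If $E\times\{\nu\}\in\cI^p$, then $p\res\nu E\le_\nu q\res\nu E$.
\item If $|E|<\nu$, there are at most $\nu$ many $\nu$-pieces on $E$.
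\end{enumerate}
\end{claim}

\begin{proof}
(1) Cut a frame of $p[z]$ into its part off $E$ and its parts on $E$ with values $<\nu$, $=\nu$ and $>\nu$. The first is obeyed since $p\le q$. The second and third are obeyed since $z\le_\nu z'$. The whole domain of the fourth is small for it, and (O2), (O3) say nothing about it.

(2) is immediate. For (3), locality gives fewer than $\nu$ generators, so a piece is coded by an object of size $<\nu$ over $E\cup\nu$. Now use $\nu^{<\nu}=\nu$.
\end{proof}

To build a $\nu$-system we give each point a rank, which drops whenever the point is changed. The next claim provides room for this.

\begin{claim}\label{lower}
Let $\rho$ map a set $B$ to regular cardinals $>\nu$, with $|\{b:\rho(b)\le\tau\}|<\tau$ for all $\tau>\nu$. Then there is $\rho'$ on $B$ with regular values such that $\nu\le\rho'(b)<\rho(b)$ for all $b$, and $|\{b:\rho'(b)<\tau\}|<\tau$ for all $\tau>\nu$.
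\end{claim}

\begin{proof}
We use induction on $\chi=|B|$, for all $\nu$ at once. If $\chi\le\nu$, let $\rho'$ be constantly $\nu$. If $\chi>\nu$ is regular, apply the induction hypothesis to $\{b:\rho(b)\le\chi\}$ and give the other points the value $\chi$.

If $\chi>\nu$ is singular, let $\nu'=(\nu+\cf(\chi))^+<\chi$. Apply the induction hypothesis to $\{b:\rho(b)\le\nu'\}$. Split the rest into $\cf(\chi)$ sets of size $<\chi$, and apply the induction hypothesis to each with $\nu'$ in place of $\nu$. These sets contribute nothing to the count for $\tau\le\nu'$. For $\tau>\nu'$ they contribute $\cf(\chi)$ summands, each $<\tau$.
\end{proof}

\begin{definition}\label{state}
Let $W\subseteq\Omega_{<\nu}$.

1) A \emph{$\nu$-state on $W$} is a triple $t=(p,\rho,\cA)$ such that:
\begin{enumerate}
\item[(i)] $p\in\bbP_W$, and $\rho$ is a frame of $p$ with domain $W$ and values $\ge\nu$. The \emph{core} is $C=\rho^{-1}\{\nu\}$, so $|C|\le\nu$.
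\item[(ii)] $\cA$ is a partition of $W$ into \emph{cells} of size $\le\nu$, and $\rho$ is constant on each cell.
\item[(iii)] If a frame of $p$ has values $\le\nu$ and is disjoint from $C\times\{\nu\}$, then finitely many cells cover its domain.
\end{enumerate}

2) $t\le t'=(p',\rho',\cA')$ iff $p\le p'$, $\rho'\le\rho$ pointwise, $\cA$ refines $\cA'$, and the following holds for $Z=\{x:\rho'(x)=\rho(x)\}$: each point of $Z$ has the same cell in $\cA$ and $\cA'$, and $p\res\nu Z=p'\res\nu Z$.

3) $L(t)$ is the set of $\nu$-pieces $s$ on sets $E\in[C]^{<\nu}$ with $p\res\nu E\le_\nu s$. We let $p_t=p$ and $t[s]=p[s]$.
\end{definition}

Note that $C\subseteq Z$. So along increasing states the core grows, and the piece and cells on the old core never change.

\begin{claim}\label{tower}
Definition \ref{state} gives a $\nu$-system for $\bbP_W$. Moreover:
\begin{enumerate}
\item[$(\dagger)$] If $t=(p,\rho,\cA)$ and $p\le r$, there are $t'=(p',\rho',\cA')\ge t$ and $E_0\in[C]^{<\nu}$ such that $r\le p'[r\res\nu E]$ whenever $E_0\subseteq E\subseteq C$.
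\end{enumerate}
\end{claim}

\begin{proof}
The bound on $|L(t)|$, the inequality $p_t\le t[s]$ and clause (b) of Definition \ref{system} follow from Claim \ref{patch}. For clause (a), add to the given condition a constant frame on $W$ with value $>\nu+|W|$, and use Observation \ref{basic}(5).

\smallskip\noindent\underline{Proof of $(\dagger)$}.
Let $E^*$ witness (O1) for $(p,r)$ and $\rho$. Put $E_0=E^*\cap C$, and let $D$ be the union of the cells meeting $E^*\setminus C$. Then $D\cap C=\emptyset$. By (ii),
\[
|\{x\in D:\rho(x)\le\tau\}|<\tau\quad\text{for all }\tau>\nu.
\]
Let $\cB$ be a partition for $r$ as in Observation \ref{basic}(5). Let $\cA'$ agree with $\cA$ off $D$. On $D$, let it be the finest partition refined by the restrictions of $\cA$ and $\cB$ to $D$. Its cells have size $\le\nu$.

Apply Claim \ref{lower} to the function $b\mapsto\min\rho[b]$ on the new cells $b\subseteq D$. Give each point of $b$ the resulting value, and keep $\rho$ off $D$. This defines a frame $\rho'$ that is constant on the cells of $\cA'$ and is strictly below $\rho$ exactly on $D$. Let
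\[
p'=r[p\res\nu C]+\rho'.
\]
Then $p\le p'$ by Claim \ref{patch}(1) and Observation \ref{basic}(2). The $\nu$-pieces of $p$ and $p'$ agree on $C$ by definition, and on $W\setminus(C\cup D)$ by (O1). So they agree on $Z=W\setminus D$.

To check (iii), let $\pi$ be a frame of $p'$ as described there. It is disjoint from $\rho'$. Its part on $C$ has values $<\nu$, so is a frame of $p$. Its part off $C\cup D$ lies strictly below $\rho$, so is a frame of $p$ by (O1). Finitely many cells of $\cA$ cover these two parts. Its part on $D$ is a frame of $r$, so finitely many members of $\cB$ cover it. Thus $t'$ is a state and $t\le t'$.

Finally, $p$ and $r$ have the same $\nu$-piece on $C\setminus E_0$. Hence $p'[r\res\nu E]=r+\rho'$ whenever $E_0\subseteq E\subseteq C$.

\smallskip\noindent\underline{Clause (c)}.
Use $(\dagger)$ with $|E|<\nu$, and let $s'=r\res\nu E$. This is a label by Claim \ref{patch}(2). If $t[s]\le r$, choose $E$ to include the set on which $s$ is a piece. Then $z=p[s]\res\nu E$ satisfies $z\le_\nu s'$. So for $t''\ge t'$ we have $t''[s]=p_{t''}[z]\le t''[s']$.

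\smallskip\noindent\underline{Clause (d)}.
Let $t_i=(p_i,\rho_i,\cA_i)$ be increasing for $i<\gamma$, where $\gamma<\nu^+$ is a limit ordinal. For each $x$ the ordinals $\rho_i(x)$ are nonincreasing, so they reach a final value $\rho(x)$. From then on the cell of $x$, and the $\nu$-piece on that cell, do not change. The final cells form a partition $\cA$ refined by every $\cA_i$. The function $\rho$ is a frame, since $|\gamma|\le\nu$, and $C=\rho^{-1}\{\nu\}$ is the union of the cores $C_i$.

Let $q$ have the final values of $f_x,h_x$ and the ideal $\bigcup_i\cI^{p_i}$. This ideal is local. Indeed, by (iii) it is generated by the generators of the final pieces on the final cells, together with the parts having values $\ge\nu$ of the generators of all the $\cI^{p_i}$.

To see that $p_i\le q$, cut a frame of $p_i$ into three parts.
\begin{itemize}
\item For the part with values $>\nu$, the union of the exceptional sets for the pairs $(p_i,p_j)$ witnesses (O1). Clauses (O2) and (O3) are vacuous.
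\item The part inside $C_i\times\{\nu\}$ is obeyed, because the $\nu$-piece on $C_i$ never changes.
\item The remaining part has its domain in finitely many final cells, by (iii). There $q$ has the same $\nu$-piece as some $p_j$ with $j\ge i$. So this part is obeyed because $p_i\le p_j$.
\end{itemize}
Let $t=(q+\rho,\rho,\cA)$. A frame as in (iii) is disjoint from $\rho$, so it is a frame of some $p_i$, and (iii) for $t_i$ applies. Hence $t$ is a state, and it is above every $t_i$. If $\cf(\gamma)=\nu$, each $E\in[C]^{<\nu}$ lies in some $C_i$, so $L(t)=\bigcup_iL(t_i)$.
\end{proof}

\begin{claim}\label{rows}
$\bbP_\lambda$ has a $\lambda$-system.
\end{claim}

\begin{proof}
Let $\theta=\lambda^+$. We use the $\theta$-states $u=(p,\rho,\cA)$ on $\Omega_\lambda$, with core $C$. Divide each cell $b\subseteq C$ into \emph{blocks} of size $\le\lambda$, by applying Observation \ref{basic}(5) to $p\res\theta b$ and taking the first suitable partition. Blocks of $u$ remain blocks of every $u'\ge u$. Each frame of $p$ inside $C\times\{\lambda\}$ has its domain covered by finitely many blocks.

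Consider triples $t=(u,a,e)$, where $a\subseteq C$ is a union of at most $\lambda$ blocks and $e_x\in{}^\lambda2$ for $x\in a$. A label is a pair $(k,d)$, where $k<\lambda$ and $d$ is a set of fewer than $\lambda$ pairs $(x,\iota)$ with $x\in a$ and $h^p_x\le\iota<k$. There are at most $\lambda$ labels. Let $z_t(k,d)$ be the following $\theta$-piece on $a$:
\begin{itemize}
\item its $f$ is $e$ with the values at the places in $d$ reversed;
\item its $h_x$ is $\max(h^p_x,k)$;
\item its frames are all the subsets of $a\times\{\lambda\}$.
\end{itemize}
We call $t$ a state if $p\res\theta a\le_\theta z_t(0,\emptyset)$. Put $t[k,d]=p[z_t(k,d)]$ and $p_t=t[0,\emptyset]$. Let $t\le(u',a',e')$ iff $u\le u'$, $a\subseteq a'$ and $e\subseteq e'$.

Clearly $p_t\le t[k,d]$. Clause (a) holds with $a=\emptyset$. Clause (b) follows from Claim \ref{patch}(1), which gives
\[
p[z_t(k,d)]\le p'[z_t(k,d)]\le p'[z_{t'}(k,d)].
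\]

For (d), take an upper bound $u$ of the $u_i$, and let $a,e$ be the unions of the $a_i,e_i$. A frame of $p\res\theta a$ meets only finitely many blocks, so its domain lies in some $a_i$. Hence (O2) holds for it, and we have a state. If the length has cofinality $\lambda$, every label occurs at an earlier stage.

For (c), let $t[k,d]\le r$; this includes the case $p_t\le r$. Then $p\le r$, so we get $u'$ and $E_0$ from $(\dagger)$. Let $a'\subseteq C$ be a union of at most $\lambda$ blocks that includes $a\cup E_0$. By (O3) for $C\times\{\theta\}$, there is $k'\ge k$ with $h^r_x\le\max(h^p_x,k')$ on $a'$. Put
\[
e'=e\cup\langle f^r_x:x\in a'\setminus a\rangle,\qquad
d'=\{(x,\iota)\in a\times k':f^r_x(\iota)\ne e_x(\iota)\}.
\]
Since $p\le r$, the triple $t'=(u',a',e')$ is a state. Since $a\times\{\lambda\}$ is a frame of $p_t\le r$, (O2) gives $|d'|<\lambda$. So $(k',d')\in L(t)$.

The piece $z_{t'}(k',d')$ differs from $f^r$ only at places $(x,\iota)$ with $x\in a$ and $\iota\ge\max(h^p_x,k')$, and at fewer than $\lambda$ of them for each $\iota$. Thus $r\res\theta a'\le_\theta z_{t'}(k',d')$. By $(\dagger)$ and Claim \ref{patch}(1), $r\le t'[k',d']$. Finally, $d'\cap(a\times k)=d$, so $t''[k,d]\le t''[k',d']$ for all $t''\ge t'$.
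\end{proof}

\begin{conclusion}\label{all}
For every regular $\nu$, $\bbP\cong\bbP_{<\nu}\times\bbP_\nu\times\bbP_{>\nu}$ has a $\nu$-system. It is the product of those given by Claim \ref{tower}, Claim \ref{rows} and Observation \ref{basic}(4).
\end{conclusion}

\section{Simultaneous partition relations and general topology}

Let $G\subseteq\bbP$ be generic. Claim \ref{criterion} applies to $V[G]$.

For regular $\nu$, let $K_\nu$ consist of the $\nu$-pieces $z$, on sets $E$ of size $\le\nu$, such that $z\le_\nu r\res\nu E$ for some $r\in G$ with $E\times\{\nu\}\in\cI^r$. If $p\in G$ and $E\times\{\nu\}\in\cI^p$, then for each $\nu$-piece $z$ on $E$,
\[
p[z]\in G\iff z\in K_\nu.\tag{$*$}
\]
From left to right, use $r=p[z]$. From right to left, Claim \ref{patch}(2) lets us take the witness $r$ above $p$, and then $p[z]\le r$ by Claim \ref{patch}(1).

\begin{claim}\label{arith}
$V[G]$ satisfies ZFC, and $2^\nu=F(\nu)$ there for every regular $\nu$.
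\end{claim}

\begin{proof}
By Observation \ref{basic}(3), the functions $\bigcup_{p\in G}f^p_x\rest h^p_x$ for $x\in\Omega_\nu$ are distinct members of ${}^\nu2$.

Let $X\subseteq\nu$ have name $\dot X$. By Claim \ref{fusion} there is a state $t$ of the $\nu$-system, with $p_t\in G$, such that
\[
X=\{\alpha:\text{some }t[s]\in G\text{ forces }\alpha\in\dot X\}.
\]
Each $t[s]$ is $p_t[z_0][z_1]$, where $z_0$ is a $\nu$-piece on a subset of $\Omega_{<\nu}$ of size $<\nu$, and $z_1$ is a $\nu^+$-piece on a subset of $\Omega_\nu$ of size $\le\nu$. By $(*)$, $t[s]\in G$ iff $z_0\in K_\nu$ and $z_1\in K_{\nu^+}$.

So $X$ is determined by $G$ and a set in $V$ of at most $\nu$ triples $(\alpha,z_0,z_1)$. By Claim \ref{patch}(3) and GCH there are only $F(\nu)^\nu=F(\nu)$ such sets. By Replacement, the power set of $\nu$ exists and has size $F(\nu)$.
\end{proof}

\begin{claim}\label{super}
In $V[G]$, if $2^{<\kappa}\le\kappa^+$, then superstick holds at $\theta=\kappa^+$. If in addition $\kappa$ is singular, then $2^\kappa=\kappa^+$.
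\end{claim}

\begin{proof}
First let $\kappa$ be singular and $\nu=\cf(\kappa)$. By Claim \ref{criterion}(2) and GCH in $V$,
\[
2^\kappa=(2^{<\kappa})^\nu\le\theta^\nu\le\theta\cdot2^\nu=\theta.
\]
Now use Observation \ref{stick}.

Let $\kappa$ be regular. Then $|\Omega_{<\kappa}|\le\theta$. So the set $\cZ$ of $\theta$-pieces on subsets of $\Omega_{<\kappa}$ of size $\le\kappa$ has size $\le\theta$. Let $\cY$ consist of all sets
\[
\{(\alpha,\zeta):(\exists z\in K_\theta)\ (\alpha,\zeta,z)\in y\},
\]
where $y\in V$ is a subset of $\theta\times\theta\times\cZ$ of size $\le\kappa$. Then $|\cY|\le\theta$.

Let $X\subseteq\theta$ be unbounded, with name $\dot X$. Apply Claim \ref{fusion} to the $\theta$-system. We get $t$ with $p_t\in G$ and a list $\langle s_\zeta:\zeta<\theta\rangle\in V$ of $L(t)$, such that $\alpha\in X$ iff some $t[s_\zeta]\in G$ forces $\alpha\in\dot X$.

Split the $\theta$-piece in $s_\zeta$ into $z^0_\zeta\in\cZ$ and a piece $z^1_\zeta$ on some $E_\zeta\subseteq\Omega_\kappa$. Let $q_\zeta$ be the $\bbP_{>\kappa}$-part of $t[s_\zeta]$. By $(*)$,
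\[
t[s_\zeta]\in G\iff z^0_\zeta,z^1_\zeta\in K_\theta\text{ and }q_\zeta\in G.
\]
By (O3), there is a least $k_\zeta<\kappa$ such that $h^{z^1_\zeta}_x\le\max(h^{p_t}_x,k_\zeta)$ on $E_\zeta$. Fix $k<\kappa$ such that
\[
Y=\{(\alpha,\zeta):k_\zeta\le k,\ t[s_\zeta]\in G,\ t[s_\zeta]\Vdash\alpha\in\dot X\}
\]
has unbounded projection to the first coordinate.

We show that $Y\cap(\gamma\times\gamma)\in\cY$ for every $\gamma<\theta$. Let $a=\bigcup_{\zeta<\gamma}E_\zeta$, so $|a|\le\kappa$. By Observation \ref{basic}(2)--(4), there is $r\ge p_t$ in $G$ such that:
\begin{itemize}
\item $a\times\{\kappa\}$ is a frame of $r$, and $h^r_x\ge k$ on $a$;
\item for each $\zeta<\gamma$, $r$ extends $q_\zeta$ or is incompatible with it.
\end{itemize}
Let $\zeta<\gamma$ with $k_\zeta\le k$, and write $z=z^1_\zeta$ and $E=E_\zeta$. We claim that
\[
z\in K_\theta\iff z\le_\theta r\res\theta E.
\]
One direction is the definition of $K_\theta$. For the other, take $r'\ge r$ in $G$ such that both $z$ and $r\res\theta E$ are $\le_\theta r'\res\theta E$. On $E$ we have $h^z\le h^r\le h^{r'}$. So the final values of $z$ agree with $r$, and (O3) for $(z,r')$ gives (O3) for $(z,r)$. The frames of $z$ lie in $a\times\{\kappa\}$, so they are frames of $r$. Comparing both guesses with $f^{r'}$ gives (O2) for them. Clause (O1) is trivial, since $|E|\le\kappa$. This proves the equivalence.

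Thus, for $\alpha,\zeta<\gamma$, all requirements for $(\alpha,\zeta)\in Y$ other than $z^0_\zeta\in K_\theta$ can be checked in $V$ using $r$. Hence $Y\cap(\gamma\times\gamma)\in\cY$.

For any $Y'\subseteq\theta\times\theta$, choose recursively, as long as possible, the first pair $(\alpha_i,\zeta_i)\in Y'$ in the G\"odel ordering with $\alpha_i$ above all earlier $\alpha_j$. Let $A(Y')$ be the set of the $\alpha_i$. Then $A(Y)$ is an unbounded subset of $X$. For each $\beta<\theta$ and all large $\gamma$,
\[
A(Y)\cap\beta=A(Y\cap(\gamma\times\gamma))\cap\beta.
\]
So $\cF=\{A(Y')\cap\beta:Y'\in\cY,\ \beta<\theta\}$ witnesses superstick.
\end{proof}

The topological step is known; see \cite[3.7, 3.9]{Sh918} and \cite[\S2]{DJ}. We include the short argument. Consider a sequence of points $x_\alpha$ with open neighbourhoods $U_\alpha$. Call it \emph{strongly separated} if either $x_\beta\notin\overline{U_\alpha}$ for all $\beta<\alpha$, or $x_\beta\notin\overline{U_\alpha}$ for all $\beta>\alpha$.

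\begin{claim}\label{top}
Let $\eta\le\chi$ be infinite cardinals with $\chi\to(\chi,(\eta;\eta)_1)^2$. A space with a strongly separated sequence of length $\chi$ has a discrete subspace of size $\eta$.
\end{claim}

\begin{proof}
For $\alpha<\beta$ let $c\{\alpha,\beta\}=1$ iff $x_\beta\in U_\alpha$ in the first case, and iff $x_\alpha\in U_\beta$ in the second. A $0$-homogeneous set gives a discrete subspace. Otherwise take $\alpha_i,\beta_i$ $(i<\eta)$ in colour $1$. In the first case, $U_{\beta_i}\setminus\overline{U_{\alpha_{i+1}}}$ isolates $x_{\beta_i}$ among the $x_{\beta_j}$. In the second, $U_{\alpha_{i+1}}\setminus\overline{U_{\beta_i}}$ isolates $x_{\alpha_{i+1}}$ among the $x_{\alpha_{j+1}}$.
\end{proof}

\begin{theorem}[Main Theorem]\label{main}
Assume that GCH holds and the universe has a definable well-ordering, as in $L$. Let $F$ be a definable Easton function. Then there is a cofinality preserving class forcing extension, satisfying ZFC, in which:
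\begin{enumerate}
\item[$(\alpha)$] $2^\lambda=F(\lambda)$ for every regular $\lambda$.
\item[$(\beta)$] $\kappa^{++}\to(\kappa^{++},(\xi;\xi)_\kappa)^2$ for every regular $\kappa$ and $\xi<\kappa^+$.
\item[$(\gamma)$] $\kappa^{++}\to(\kappa^{++},(\kappa^+;\kappa^+)_\kappa)^2$ for every infinite $\kappa$ with $2^{<\kappa}\le\kappa^+$.
\end{enumerate}
Moreover, put $\kappa^*=\kappa^+$ if $2^{<\kappa}\le\kappa^+$, and $\kappa^*=\kappa^{++}$ otherwise. Then:
\begin{enumerate}
\item[$(\delta)$] $\hd(X),\hL(X)\le s(X)^*$ for every regular space $X$.
\item[$(\varepsilon)$] $|X|\le2^{s(X)^*}$ for every Hausdorff space $X$, and $w(X)\le o(X)\le2^{s(X)^*}$ if $X$ is infinite and regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Force with $\bbP$. Clause $(\alpha)$ is Claim \ref{arith}. Clause $(\beta)$ follows from Claims \ref{criterion} and \ref{graph}. Clause $(\gamma)$ follows from Claim \ref{super}, Observation \ref{stick} and Claim \ref{graph}.

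Let $s(X)=\kappa$ and $\chi=(\kappa^*)^+$. By $(\gamma)$, or by $(\beta)$ applied to $\kappa^+$, we have $\chi\to(\chi,(\kappa^+;\kappa^+)_1)^2$. By Claim \ref{top}, $X$ has no strongly separated sequence of length $\chi$. If $X$ is regular and $\hd(X)\ge\chi$ or $\hL(X)\ge\chi$, then $X$ has a left or right separated sequence of length $\chi$. Regularity makes that sequence strongly separated. This proves $(\delta)$.

For $(\varepsilon)$ we argue as in \cite[\S2]{DJ}. Let $X$ be Hausdorff and $x\in X$. As long as possible, choose $x_\alpha\ne x$ outside $\bigcup_{\beta<\alpha}\overline{U_\beta}$ and an open $U_\alpha\ni x_\alpha$ with $x\notin\overline{U_\alpha}$. The process stops before $\chi$, so the pseudocharacter $\psi(X)$ is at most $\kappa^*$. Now use the Hajnal--Juh\'asz inequality $|X|\le2^{s(X)\psi(X)}$; see \cite{Ju}. If $X$ is regular, every closed set is the closure of at most $\kappa^*$ points, so $o(X)\le2^{\kappa^*}$.
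\end{proof}

\begin{conclusion}\label{cases}
Each of the following is consistent relative to ZFC.
\begin{enumerate}
\item $2^\lambda=\lambda^{++}$ for every regular $\lambda$, and $\hd(X),\hL(X)\le s(X)^+$ for every regular space.
\item $2^{\aleph_0}$ is $\aleph_2$, or any prescribed value of uncountable cofinality, and regular spaces of countable spread have $\hd(X),\hL(X)\le\aleph_1$. If the value has cofinality $>\aleph_1$, we can add that Hausdorff spaces of countable spread have $|X|\le2^{\aleph_0}$, and regular ones have $o(X)\le2^{\aleph_0}$.
\item Every $2^\kappa$ is the successor of a singular cardinal, and $\kappa\le\chi<2^\kappa$ implies $2^\chi=2^\kappa$. Regular spaces have $\hd(X),\hL(X)\le s(X)^{++}$, with the bound $\aleph_1$ for countable spread. Unless $s(X)$ is singular and $2^{s(X)}=s(X)^+$, Hausdorff spaces have $|X|\le2^{s(X)}$ and regular ones have $o(X)\le2^{s(X)}$.
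\end{enumerate}
\end{conclusion}

\begin{proof}
For (1) let $F(\lambda)=\lambda^{++}$. Limit cardinals are then strong limit, and $2^\kappa=\kappa^+$ for singular $\kappa$ by Claim \ref{super}. So $2^{<\kappa}\le\kappa^+$ for all $\kappa$.

For (2) note that $\aleph_0^*=\aleph_1$ for every $F$. For the addition let $F(\aleph_1)=F(\aleph_0)$.

For (3) let $\lambda_0=\aleph_0$, and let $\lambda_{i+1}$ be the successor of any singular cardinal above $\lambda_i$. For limit $i$, let $\lambda_i$ be the first regular cardinal $\ge\sup_{j<i}\lambda_j$. Let $F$ be $\lambda_{i+1}$ on $[\lambda_i,\lambda_{i+1})$. Then $2^\kappa=\lambda_{i+1}$ on this whole interval. Every other infinite cardinal $\kappa$ is a singular strong limit, and has $2^\kappa=\kappa^+$. Thus $2^{\kappa^{++}}=2^\kappa$ unless $\kappa$ is singular with $2^\kappa=\kappa^+$.
\end{proof}

We now explain why a different forcing was needed. Take $\lambda=\aleph_0$, a regular $\mu$, and the parameters of \cite[3.4]{Sh918} with $\Theta$ the set of all regular $\theta\le\mu$. Call the sets $[\theta\gamma,\theta(\gamma+1))$ the $\theta$-intervals. The forcing $\bbQ$ of \cite[2.6]{Sh918} consists of the partial functions from $\mu$ to $2$ with fewer than $\theta$ points in each $\theta$-interval, for every $\theta\in\Theta$. An extension may add points to fewer than $\theta$ of the $\theta$-intervals already met. It preserves cofinalities \cite[3.4]{Sh918}.

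\begin{claim}\label{old}
For every regular uncountable $\chi<\mu$, $\bbQ$ adds a zero-dimensional Hausdorff space of countable spread and density $\chi$.
\end{claim}

\begin{proof}
Densely many $p$ meet at least $\chi$ many $\omega$-intervals: add one point in each of $\chi$ unused $\chi$-intervals. Fix such a $p$, and let $W$ be the union of the $\omega$-intervals that it meets. An extension of $p$ adds only finitely many points of $W$. Adding finitely many points of $W$ violates no restriction and meets no new interval. So above $p$, $\bbQ$ is the product of Cohen forcing on $W\setminus\dom p$ with a forcing on $\mu\setminus W$. Hence the extension has the form $V'[c]$, where $c:[\chi]^2\to2$ is generic over $V'$ for finite conditions.

The rest is the usual Cohen example. Define $x_\alpha\in{}^\chi2$ by $x_\alpha(\beta)=c\{\beta,\alpha\}$ for $\beta<\alpha$, $x_\alpha(\alpha)=1$, and $x_\alpha(\beta)=0$ for $\beta>\alpha$. The space $\{x_\alpha:\alpha<\chi\}$ is left separated in type $\chi$, so it has density $\chi$.

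Suppose that an uncountable discrete subspace is forced to exist. Choose conditions $q_i$ $(i<\omega_1)$ deciding distinct points $x_{\alpha_i}$ of it and finite functions $e_i$ isolating them. We may assume $\dom q_i=[u_i]^2$, where $u_i\supseteq\dom e_i\cup\{\alpha_i\}$. By the $\Delta$-system lemma there are $i,j$ with $\alpha_i<\alpha_j$, both outside $u_i\cap u_j$, such that an increasing bijection fixing $u_i\cap u_j$ maps $(u_i,q_i,\alpha_i)$ to $(u_j,q_j,\alpha_j)$. Extend $q_i\cup q_j$ by setting $c\{\beta,\alpha_j\}=e_i(\beta)$ for all $\beta<\alpha_j$ in $\dom e_i\setminus u_j$. This forces $e_i\subseteq x_{\alpha_j}$, a contradiction.
\end{proof}

The iteration in \cite[3.10]{Sh918} begins with $\bbQ$ for some $\mu>\aleph_\omega$, and the rest of it is $(<\mu)$-closed. So the space for $\chi=\aleph_4$ survives, and violates $\hd(X)\le s(X)^{+3}$. The gap appears to be in the verification of clause (j) in \cite[2.13(1)]{Sh918}, where the apure part produced need not belong to $\mathrm{ap}_{\mathbf y}(q_*)$.

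By Conclusion \ref{cases}(1), the first case that our theorem leaves open is the following.

\begin{problem}\label{open}
Is it consistent that $2^{\aleph_0}\ge\aleph_3$ and $\hd(X),\hL(X)\le s(X)^+$ for every regular space $X$?
\end{problem}

\end{document}
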